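\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inte}{int}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\nil}{\langle\rangle}

\begin{document}

\title[Dimension of regular quotients]{The dimension of regular quotients of separable metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The three classical dimension functions agree on separable metric spaces, but not on their regular continuous images. The regular quotient images, or regular $qcb$ spaces, lie between these two classes.

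We settle the coincidence problem for quotient images and find the exact size of the discrepancy. Every regular $qcb$ space satisfies $\dim\leq\ind=\Ind\leq\dim+1$, and for every $n\geq1$ there is a regular quotient of a Polish space with $\dim=n$ and $\ind=n+1$. The examples are cut out of a solution of a strictly positive recursive equation. The inequality $\Ind\leq\dim+1$ also holds for every stratifiable space.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent This paper concerns the covering dimension $\dim$ and the inductive dimensions $\ind$ and $\Ind$ of regular $T_1$ spaces. Classical dimension theory rests on the fact that they agree on separable metrizable spaces \cite{Eng}.

A regular continuous image of a separable metrizable space is called \emph{cosmic}. Such a space satisfies $\dim\leq\ind=\Ind$, and Arhangel'skii asked whether equality always holds \cite{Arh}. Counterexamples with $\dim=1$ and $\ind\geq2$ were given by Delistathis and Watson under the continuum hypothesis \cite{DW}, by Dow and Hart under a form of Martin's axiom \cite{DH}, and by Charalambous in ZFC \cite{Cha}.

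The regular \emph{quotient} images form a much smaller class \cite{Mic}. They are the regular members of the class of $qcb$ spaces, which is central in computable analysis and topological domain theory \cite{BSS,Sch}. Their topology is determined by the convergent sequences, and these are described by a countable family of sets. The constructions in \cite{DW,DH} refine a metric topology continuum many times, once for each potential boundary, and give no such description. We recall the coincidence problem for quotient images as also going back to Arhangel'skii, though we have not been able to check this attribution. We know of no earlier answer, and of no earlier bound for $\ind$ in terms of $\dim$ in this class.

In this paper we solve the problem in ZFC. The pairs $(\dim,\ind)$ of non-empty regular $qcb$ spaces are exactly
\[ (d,d)\quad(0\leq d\leq\infty)\qquad\text{and}\qquad(d,d+1)\quad(1\leq d<\infty). \]

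The proof of the upper bound also gives $\Ind\leq\dim+1$ for all stratifiable spaces, separable or not. Oka proved $\Ind=\dim$ for a large subclass of these \cite{Oka}. A recent preprint of Leibo \cite{Lei} asserts equality for all of them. Our examples are stratifiable, so they contradict that assertion, see remark~\ref{r_leibo}.

Our use of a recursive equation is suggested by K{\o}ber's work on strictly positive induction for $qcb$ spaces \cite{Kob}. There, a recursive equation is first solved for a countably based carrier. The total elements are selected afterwards, and the space is obtained as a quotient. Separation properties of a quotient are hard to see directly, so they are read off from a map given by iterated evaluation of the total elements. Our construction can be described in similar terms, using the equation
\[ D\cong[0,1]^n+(\Sigma\times D), \]
with $\Sigma$ a countable alphabet. It differs from \cite{Kob} by admitting some infinite unfoldings as total elements, and by letting the second summand accumulate on the first. The fixed point theorems of that paper are therefore not used.

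The construction is arranged so that the following hold.
\begin{enumerate}[(1)]
\item The quotient topology is also the topology induced by the evaluation maps.
\item Each evaluation map has a metrizable range of dimension at most $n$.
\item Given $n$ partitions between opposite faces, their intersection has positive dimension, either in one cube or along an evaluation chosen \emph{after} the partitions.
\end{enumerate}
A finite open cover involves only countably many evaluations, so (1) and (2) give $\dim=n$. The inductive dimension allows the last choice to depend on the earlier ones, so (3) gives $\ind>n$.

Several other ideas are borrowed. The alternative in (3), and the use of Nagami's inverse limit theorem to bound $\dim$, follow the pattern of \cite{DW,DH}. The last step in the proof of (3) is Erd\H{o}s's argument \cite{Erd}. For the upper bound we use semicontinuous functions for a coarser metric, as in the theory of almost zero-dimensional spaces \cite{OT,AD}. For stratifiable spaces we find this metric by a standard decomposition of closure-preserving families, compare \cite{SN,Oka}.

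Section~\ref{s_back} lists the known results we need. Section~\ref{s_trees} constructs the examples. Section~\ref{s_dim} proves the upper bound and ends with the main result, theorem~\ref{t_main}. Four technical claims are proved in appendix~\ref{a_claims}, and appendix~\ref{a_not} collects the notation.

\section{Background}\label{s_back}

\noindent Regular and normal spaces are understood to be $T_1$. We write $\{p<c\}$ for the set on which a function $p$ is less than $c$, and $1_F$ for the indicator function of $F$. We use the maximum norm on $\R^n$.

\subsection{$Qcb$ spaces and stratifiable spaces}

A \emph{$qcb$ space} is a quotient of a countably based space. A \emph{pseudobase} is a family of non-empty sets such that, whenever $x_i\to x\in O$ with $O$ open, some member $F\subseteq O$ contains $x$ and almost all $x_i$. Every $T_0$ $qcb$ space is sequential and has a countable pseudobase \cite{Sch,BSS}. If the space is regular, we may take the members to be closed, and the space is hereditarily Lindel\"of and perfectly normal. The regular $qcb$ spaces are the same as the regular quotients of separable metrizable spaces, compare \cite{Mic}.

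A family of closed sets is \emph{closure-preserving} if every subfamily has a closed union. By a theorem of Gruenhage and Junnila, a regular space is \emph{stratifiable} if and only if there are closure-preserving families $\BB_1,\BB_2,\dots$ of closed sets such that, whenever $x\in O$ with $O$ open, some $B\in\bigcup_k\BB_k$ satisfies $x\in\inte B\subseteq B\subseteq O$. A stratifiable space is paracompact and perfectly normal. Moreover, one can assign closed sets $O_1,O_2,\dots$ to each open set $O$ so that $\bigcup_iO_i=O$, and so that $O\subseteq O'$ implies $O_i\subseteq O'_i$. See \cite{Gru} for these facts.

\subsection{Dimension theory}

A \emph{partition} between disjoint closed sets $A_0,A_1$ is the complement of $U_0\cup U_1$, where $U_0\supseteq A_0$ and $U_1\supseteq A_1$ are disjoint open sets. We have $\Ind\emptyset=-1$, and $\Ind Y\leq d$ if any two disjoint closed subsets of $Y$ have a partition with $\Ind\leq d-1$. We have $\dim Y\leq d$ if every finite open cover has a finite open refinement in which no point lies in more than $d+1$ sets. The following results are in \cite{Eng}.

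\begin{enumerate}[(D1)]
\item For normal spaces $\dim\leq\Ind$, and $\dim=0$ implies $\Ind=0$. For perfectly normal Lindel\"of spaces $\ind=\Ind$.
\item For metrizable spaces $\dim=\Ind$, and multiplication by a Cantor set does not raise the dimension.
\item In a perfectly normal space, $\Ind$ is monotone on subspaces, and a countable union of closed sets with $\Ind\leq d$ has $\Ind\leq d$.
\item Let $M$, $A_0$, $A_1$ be closed in a hereditarily normal space, with $A_0\cap A_1=\emptyset$. If $L'$ is a partition in $M$ between $A_0\cap M$ and $A_1\cap M$, there is a partition $L$ between $A_0$ and $A_1$ with $L\cap M\subseteq L'$.
\item (Nagami) The limit of an inverse sequence of separable metrizable spaces of dimension at most $d$ has dimension at most $d$.
\item (Pasynkov) A continuous map from a normal space $Y$ to a metrizable space factors continuously through a metrizable space of dimension at most $\dim Y$.
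\end{enumerate}

\subsection{Semicontinuity and degree}

We abbreviate lower and upper semicontinuous by \emph{lsc} and \emph{usc}. On a metrizable space, a non-negative lsc function is the pointwise limit of an increasing sequence of non-negative continuous functions (Baire). If $l\leq h$ are real functions on such a space, with $l$ usc and $h$ lsc, then some continuous function lies between them (Hahn).

Let $G\subseteq\R^n$ be bounded and open, and let $g:\cl G\to\R^n$ be continuous with no zero on $\partial G$. We write $\deg(g,G)$ for the Brouwer degree at $0$, see \cite{Dei}. It is $1$ for $g(u)=u-c$ with $c\in G$, and $0$ if $g$ has no zero. It is invariant under homotopies without zeros on $\partial G$, and hence under uniformly small perturbations. If disjoint open sets $G_1,\dots,G_r\subseteq G$ together contain all zeros of $g$, then $\deg(g,G)=\sum_i\deg(g,G_i)$.

\section{Trees of cubes}\label{s_trees}

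\noindent Throughout this section we fix $n\geq1$ and let $Q=[0,1]^n$. We define a space $X$, describe its topology by iterated evaluation, and compute its dimensions.

\subsection{The carrier and its total elements}

Let $\CC$ be the set of cubes $C\subseteq Q$ of the form $v+2^{-k}Q$, with $k\geq1$ and $v\in2^{-k-1}\mathbb{Z}^n$. For such a cube let $w(C)=2^{-k}$ and $\theta_C(u)=v+2^{-k}u$. For each $k$ there are finitely many cubes of side $2^{-k}$ in $\CC$, and their interiors cover $(0,1)^n$.

Let $\Sigma=\CC\times\N$, let $T$ be the set of finite words over $\Sigma$, and let $\nil$ be the empty word. For $t=(C_1,j_1)\cdots(C_r,j_r)$ put
\[ \theta_t=\theta_{C_1}\circ\dots\circ\theta_{C_r},\qquad Q_t=\theta_t[Q],\qquad m(t)=w(C_1)+\dots+w(C_r). \]
We call $m(t)$ the \emph{mass} of $t$. The cube $Q_t$ has side at most $2^{-r}$ and does not depend on $j_1,\dots,j_r$. For an infinite word $y$, let $Q_y=\bigcap_tQ_t$ and $m(y)=\sup_tm(t)$, where $t$ ranges over the finite prefixes of $y$. Then $Q_y$ is a single point.

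The \emph{carrier} is
\[ D=\{(y,u): y\text{ is a finite or infinite word and }u\in Q_y\}. \]
Removing the first letter and rescaling gives a bijection $D\cong Q+(\Sigma\times D)$. For $x=(y,u)$ we write $u(x)=u$ and $m(x)=m(y)$. For $t\in T$, the \emph{cell} of $t$ is $\{t\}\times Q_t$, and the \emph{cone} $[t]$ consists of the points whose word begins with $t$.

The indicator functions of the cones, together with $u$, map $D$ bijectively onto a closed subset of $\{0,1\}^T\times Q$. This makes $D$ a compact metrizable space, on which $m=\sup_tm(t)1_{[t]}$ is lsc.

\begin{defi}
The set of \emph{total} elements is $X=\{x\in D:m(x)<\infty\}$. From now on, cones are taken in $X$. Let $\rho$ be the coarsest topology on $X$ for which all cones are clopen and $u$ and $m$ are continuous.
\end{defi}

The space $(X,\rho)$ is Polish, since it is homeomorphic to the $G_\delta$ set
\[ \{(x,c)\in D\times\R: m(x)\leq c\text{ and }m(x)>c-1/k\text{ for all }k\geq1\}. \]

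\begin{defi}
Let $t\in T$ and $v\in Q_t$. A sequence $(x_i)$ in $X$ \emph{collapses} to $(t,v)$ if $u(x_i)\to v$ and there are a cube $C\in\CC$ and numbers $j_i\to\infty$ with $x_i\in[t(C,j_i)]$.

Let $\tau$ consist of the $\rho$-open sets $O$ such that every sequence which collapses to a point of $O$ is eventually in $O$.
\end{defi}

Clearly $\tau$ is a topology, and $X$ carries this topology unless $\rho$ is mentioned. Note that there is no condition on the masses in a collapsing sequence.

\subsection{Iterated evaluation}

\begin{defi}
An \emph{input tree} is a non-empty set $J\subseteq T$, closed under prefixes, such that for every $t\in J$ and $C\in\CC$ there are only finitely many $j$ with $t(C,j)\in J$.

For a word $y$, let $y_J$ be the longest initial part of $y$, possibly $y$ itself, whose finite prefixes all lie in $J$. The \emph{evaluation} along $J$ is the map $e_J(y,u)=(y_J,u)$. We let $X^J$ be the set $e_J[X]\subseteq X$ with the topology $\rho$.
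\end{defi}

Thus $e_J$ unfolds an element for as long as $J$ permits, and returns its position in the last cube reached. A finite union of input trees is an input tree, and $e_J\circ e_{J'}=e_J$ when $J\subseteq J'$.

\begin{lem}\label{l_eval}
The map $e_J:X\to X^J$ is continuous, both for $\rho$ and for $\tau$.
\end{lem}

\begin{proof}
We have $u\circ e_J=u$. The preimage of a cone $[t]$ is $[t]$ if $t\in J$, and is empty otherwise. The functions
\[ m\circ e_J=\sup_t m(t_J)1_{[t]}\qquad\text{and}\qquad m-m\circ e_J=\sup_t\,(m(t)-m(t_J))1_{[t]} \]
are $\rho$-lsc and have a $\rho$-continuous sum, so both are $\rho$-continuous. This proves continuity for $\rho$.

If $(x_i)$ collapses to $(t,v)$, then $e_J(x_i)=(t_J,u(x_i))$ for almost all $i$. These points converge in $X^J$ to $e_J(t,v)$. Hence preimages of open sets belong to $\tau$.
\end{proof}

In particular, $u$ is continuous on $X$, cones are clopen, and every cell has its Euclidean topology.

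Let $K$ be a finite Boolean combination of cones, $B\subseteq\R^n$ a closed ball with rational centre and radius, and $b$ a positive rational. There are countably many such triples. For an input tree $J$ we define the closed set
\[ N(K,B,b,J)=\{x\in K:u(x)\in B\text{ and }m(e_J(x))\leq b\}. \]

\begin{prop}\label{p_base}
If $x\in O\in\tau$, there are $K,B,b,J$ as above and an open set $V\subseteq X^J$ such that
\[ x\in e_J^{-1}[V]\subseteq N(K,B,b,J)\subseteq O. \]
Hence the evaluations embed $X$ in $\prod_JX^J$.
\end{prop}

\begin{proof}
Since $O$ is $\rho$-open, there are $K$, $B$ and $\varepsilon>0$, with $x\in K$ and $u(x)\in\inte B$, such that $O$ contains every $x'\in K$ with $u(x')\in B$ and $|m(x')-m(x)|\leq\varepsilon$. We may shrink $K$ so that it lies in a cone $[s]$ with $m(s)\geq m(x)-\varepsilon$. For a rational $b$ with $m(x)<b<m(x)+\varepsilon$, we then have
\[ N_0:=\{x'\in K:u(x')\in B\text{ and }m(x')\leq b\}\subseteq O. \]

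Each cell is contained in $K$ or disjoint from it. Let $T_0$ be the set of $t\in T$ whose cell lies in $K$ and which have $m(t)\leq b$. For $t\in T_0$, call a successor $t(C,j)$ \emph{exceptional} if its cone contains a point $x'\notin O$ with $u(x')\in B$.

For fixed $t$ and $C$, only finitely many successors are exceptional. Otherwise, by compactness of $B\cap Q_t$, a sequence of points outside $O$ would collapse to some $(t,v)$ with $v\in B$. This is impossible, since $(t,v)\in N_0\subseteq O$.

Let $J$ be the least set which contains $\nil$ and all prefixes of the finitely many words used to define $K$, and which contains the exceptional successors of each $t\in J\cap T_0$. Then $J$ is an input tree and $e_J^{-1}[K]=K$. Put
\[ V=\{x'\in X^J\cap K:u(x')\in\inte B\text{ and }m(x')<b\}. \]
As $m(e_J(x))\leq m(x)<b$, we get $x\in e_J^{-1}[V]\subseteq N(K,B,b,J)$.

Finally, let $x'\in N(K,B,b,J)$, so that $e_J(x')\in N_0$. If $e_J(x')=x'$, then $x'\in O$. If not, $e_J(x')$ lies in the cell of some $t\in J\cap T_0$, and $x'$ lies in the cone of a successor of $t$ outside $J$. This successor is not exceptional, so again $x'\in O$.

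The evaluations separate points, since cones and $u$ do. This gives the last statement.
\end{proof}

\begin{cor}\label{c_quot}
The space $X$ is regular, stratifiable and a quotient of a Polish space.
\end{cor}

\begin{proof}
Regularity follows from the embedding.

Fix $b$. We show that the closed sets $\{m\circ e_J\leq b\}$, with $J$ varying, form a closure-preserving family. If $x$ lies outside one of them, its word has a shortest prefix $t$ with $m(t)>b$. For any $J$, we have $m(e_J(x))>b$ if and only if $t\in J$, and in that case $m\circ e_J>b$ on all of $[t]$. So the neighbourhood $[t]$ of $x$ misses every member which omits $x$. Intersecting with a fixed closed set, we see that the sets $N(K,B,b,J)$ form a closure-preserving family for each triple $K,B,b$. By proposition~\ref{p_base}, $X$ is stratifiable.

For $t\in T$ and $C\in\CC$, let $P_{t,C}$ be the union of the cell of $t$ and the cones $[t(C,j)]$, $j\in\N$. Let $\kappa$ be $0$ on the cell and $2^{-j}/(1+m)$ on $[t(C,j)]$. Give $P_{t,C}$ the separable metrizable topology induced by $u$, $\kappa$ and the indicator functions of all cones. Each $[t(C,j)]$ is clopen in $P_{t,C}$ and carries the topology $\rho$. So $P_{t,C}$ is the union of a compact cell and a Polish subspace. Both are $G_\delta$ in a metrizable compactification, and therefore $P_{t,C}$ is Polish.

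Each $e_J$ is continuous on $P_{t,C}$. On the finitely many cones $[t(C,j)]$ with $t(C,j)\in J$ this is lemma~\ref{l_eval}, and on the rest of $P_{t,C}$ we have $e_J(x)=(t_J,u(x))$. By proposition~\ref{p_base}, the natural surjection
\[ (X,\rho)\uplus\biguplus_{t,C}P_{t,C}\longrightarrow X \]
is continuous. A sequence which collapses to $(t,v)$ converges to this point in the relevant $P_{t,C}$. Hence a set with open preimage belongs to $\tau$, and the surjection is a quotient map.
\end{proof}

\subsection{The covering dimension}

Within one input tree, only finitely many cubes are large. This lets us replace $u$ by functions which are locally constant outside finitely many cells.

\begin{lem}\label{l_stage}
For every input tree $J$ we have $\dim X^J\leq n$.
\end{lem}

\begin{proof}
For $0<\delta\leq1$, let $S_\delta$ be the set of $t\in J$ such that $Q_t$ has side at least $\delta$. These words have bounded length and use only finitely many cubes from $\CC$. Since $J$ is an input tree, $S_\delta$ is finite.

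Define $u^\delta:X^J\to Q$ as follows. If the word of $x$ belongs to $S_\delta$, let $u^\delta(x)=u(x)$. Otherwise let $u^\delta(x)$ be the centre of $Q_t$, where $t$ is the shortest prefix of that word outside $S_\delta$. Then $\|u^\delta-u\|\leq\delta$.

\begin{claim}\label{cl_cont}
The map $u^\delta$ is continuous.
\end{claim}

As $u$ is the uniform limit of the maps $u^\delta$, the space $X^J$ has a subbase consisting of the cones, their complements, and the sets
\[ \{u^\delta_i<c\},\quad\{u^\delta_i>c\},\quad\{m<c\},\quad\{m>c\}\qquad(1\leq i\leq n,\ c\text{ irrational}). \]

The centres of the cubes are rational, so $\{u^\delta_i=c\}$ is a finite union of $(n-1)$-dimensional cubes. Finite words have rational mass, so $\{m=c\}$ contains only points with infinite words. On this set $m$ is constant, and $u$ is continuous for the topology given by the cones alone, because the cubes $Q_t$ shrink to a point along an infinite word. Hence $\{m=c\}$ has a base of clopen sets.

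Every subbasic set therefore has a boundary of dimension at most $n-1$. By (D3), so does every finite intersection of subbasic sets. Thus $\dim X^J=\ind X^J\leq n$.
\end{proof}

\begin{prop}\label{p_dim}
We have $\dim X=n$.
\end{prop}

\begin{proof}
A cell is a closed copy of $Q$, so $\dim X\geq n$.

Let $\mathcal U$ be a finite open cover of $X$. Since $X$ is hereditarily Lindel\"of, proposition~\ref{p_base} expresses each member of $\mathcal U$ as a countable union of sets $e_J^{-1}[V]$. Choose input trees $J_1\subseteq J_2\subseteq\cdots$ such that every $J$ involved lies in some $J_k$.

By lemma~\ref{l_eval}, the spaces $X^{J_k}$ form an inverse sequence with the evaluations as bonding maps. Let $e=(e_{J_k})_k$ be the continuous map from $X$ into its limit. Then $\mathcal U$ is the preimage of a finite open cover of $e[X]$. By lemma~\ref{l_stage} and (D5), the metrizable space $e[X]$ has dimension at most $n$. So this cover has a finite open refinement in which no point lies in more than $n+1$ sets, and its preimage refines $\mathcal U$.
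\end{proof}

\subsection{The inductive dimension}

\begin{prop}\label{p_ind}
We have $\Ind X\geq n+1$.
\end{prop}

\begin{proof}
Assume that $\Ind X\leq n$. By the definition of $\Ind$ and (D4), we can successively choose partitions $L_i$ between $\{u_i=0\}$ and $\{u_i=1\}$ such that $\Ind(L_1\cap\dots\cap L_i)\leq n-i$, for $1\leq i\leq n$. The closed set $Z=L_1\cap\dots\cap L_n$ then has a base of clopen sets.

Since $X$ is perfectly normal, $L_i$ is the zero set of a continuous function $f_i$ which is negative on $\{u_i=0\}$ and positive on $\{u_i=1\}$. Let $f=(f_1,\dots,f_n)$, and define $f^t:Q_t\to\R^n$ by $f^t(v)=f(t,v)$.

Call $t\in T$ \emph{essential} if there is a set $G\subseteq Q_t$, open in $\R^n$, such that $f^t$ has no zero on $\partial G$ and $\deg(f^t,G)\neq0$. The empty word is essential, with $G=(0,1)^n$. Indeed, the linear homotopy from $f^{\nil}$ to $v\mapsto v-(\frac12,\dots,\frac12)$ has no zero on $\partial Q$.

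\begin{claim}\label{cl_ess}
Let $t$ be essential. There is a point $z_t=(t,v_t)\in Z$ such that, for every $k\geq1$, there is an essential successor $t^{[k]}=t(C,j)$ with $w(C)=2^{-k}$ and $v_t\in Q_{t^{[k]}}$.
\end{claim}

Fix such choices for all essential $t$. Let $J$ be the least set which contains $\nil$ and is closed under all operations $t\mapsto t^{[k]}$. A word in $J$ has just one successor in $J$ for each side length, so $J$ is an input tree.

The function $m\circ e_J$ is continuous and takes the value $m(t)$ at $z_t$, for $t\in J$. Choose a clopen subset $W$ of $Z$ with $z_{\nil}\in W\subseteq\{m\circ e_J<1\}$.

We define words $t_k\in J$ with $z_{t_k}\in W$, beginning with $t_0=\nil$. Given $t_{k-1}$, apply the operation $t\mapsto t^{[k]}$ repeatedly. Each step adds $2^{-k}$ to the mass, so $z_t$ eventually leaves $W$. Let $t_k$ be the word just before this first happens, and let $s_k=t_k^{[k]}$. Then $t_k$ extends or equals $t_{k-1}$, and
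\[ z_{t_k}\in W,\qquad z_{s_k}\in Z\setminus W,\qquad m(s_k)=m(t_k)+2^{-k}. \]
There are two cases.
\begin{enumerate}[$\bullet$]
\item The words $t_k$ are eventually equal to some $t$. The $s_k$ are then eventually distinct successors of $t$, with $m(s_k)\to m(t)$ and $\|v_{s_k}-v_t\|\leq2^{-k}$. So $z_{s_k}\to z_t$ in $\rho$.
\item The words $t_k$ increase to an infinite word $y$. Then $m(y)\leq1$, so the point $x$ with word $y$ is total. The points $z_{t_k}$, $z_{s_k}$ and $x$ all lie in $[t_k]$, and both $m(t_k)$ and $m(s_k)$ tend to $m(y)$. So $z_{t_k}\to x$ and $z_{s_k}\to x$ in $\rho$.
\end{enumerate}
In both cases, a sequence in $W$ and a sequence in $Z\setminus W$ have a common limit in $\rho$, and hence in $\tau$. The limit belongs to the closed set $Z$. This contradicts the choice of $W$ as a clopen subset of $Z$.
\end{proof}

\begin{rem}
The least solution of the recursive equation consists of the points with finite words. As a subspace of $X$, it is a countable union of cells, so it has $\Ind=n$ by (D3). The additional dimension comes from admitting the infinite words of finite mass.
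\end{rem}

\section{Dimension of regular $qcb$ spaces}\label{s_dim}

\noindent We now show that the difference found in section~\ref{s_trees} is the largest possible. We first isolate the property which gives the bound, and then verify it for our two classes of spaces.

\subsection{Witnesses}

\begin{defi}
A \emph{witness} for a perfectly normal space $Y$ is a coarser metrizable topology $\mu$ on $Y$ with the following properties.
\begin{enumerate}[(W1)]
\item There are $\mu$-closed sets $F_1,F_2,\dots$ such that every open subset of $Y$ is a union of sets $F_k\cap V$ with $V\in\mu$.
\item Every open set $O\subseteq Y$ is a countable union of sets $\{p<1\}$, where $p:Y\to[0,2]$ is continuous, $\mu$-lsc and equal to $2$ outside $O$.
\end{enumerate}
\end{defi}

Notions without the prefix $\mu$ refer to the original topology of $Y$. A witness restricts to a witness for any subspace. Any metrizable topology between a witness and the original topology is again a witness.

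\begin{prop}\label{p_wit}
If a perfectly normal space $Y$ has a witness $\mu$ with $\dim(Y,\mu)\leq d<\infty$, then $\Ind Y\leq d+1$.
\end{prop}

\begin{proof}
We use induction on $d$. For $d=-1$ the space is empty, so let $d\geq0$.

Let $O$ and $p$ be as in (W2). The main step is to find a closed set $E$ with
\begin{equation}\label{e_E}
\{p<1\}\subseteq E\subseteq O\qquad\text{and}\qquad\Ind(E\setminus\inte E)\leq d.
\end{equation}
The idea is to tilt a level set of $p$ so that, on the tilted set, the value of $p$ records which of the sets $F_k$ a point belongs to.

Let
\[ \lambda=\sum_{k\geq1}3^{-k}\,1_{Y\setminus F_k}. \]
This function is $\mu$-lsc. Its values lie in the Cantor set $\Lambda\subseteq[0,\frac12]$ of numbers with ternary digits $0$ and $1$, and each digit is a continuous function on $\Lambda$.

Choose increasing sequences $(p_i)$ and $(\lambda_i)$ of non-negative $\mu$-continuous functions with limits $p$ and $\lambda$, and put $g_i=p_i-\lambda_i$. By (D2) there are $\mu$-open sets $V_i$ with
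\[ \{g_i\leq1\}\subseteq V_i\subseteq\cl_\mu V_i\subseteq\{g_i<1+2^{-i}\}, \]
such that $R_i=\cl_\mu V_i\setminus V_i$ satisfies $\dim(R_i,\mu)\leq d-1$. By the induction hypothesis, $\Ind R_i\leq d$ in the original topology. Put
\[ E=\bigcap_i\cl_\mu V_i,\qquad M=\{x\in E:p(x)-\lambda(x)\geq1\}. \]
Since $g_i\leq p$, we have $\{p<1\}\subseteq E$. On $E$ we have $p-\lambda=\lim_ig_i\leq1$. Hence $p\leq\frac32$ on $E$, and $E\subseteq O$. We make two observations.

\begin{enumerate}[$\bullet$]
\item \emph{The set $M$ is closed and $\Ind M\leq d$.} It is closed because $p-\lambda$ is usc. On $M$ we have $\lambda=p-1$, so $\lambda|_M$ is continuous. Thus $x\mapsto(x,\lambda(x))$ is a continuous injection of $M$ into $(Y,\mu)\times\Lambda$. A point lies in $F_k$ exactly when the $k$-th digit of $\lambda$ vanishes there, so by (W1) this injection is an embedding. Now apply (D2) and (D3).

\item \emph{We have $E\setminus\inte E\subseteq M\cup\bigcup_iR_i$.} Let $x\in E$ lie outside the right hand side. Then $x\in V_i$ for every $i$, and $p(x)-\lambda_r(x)<1$ for some $r$. The set
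\[ \{p-\lambda_r<1\}\cap\bigcap_{i<r}V_i \]
is an open neighbourhood of $x$. It is contained in $E$, because $g_i\leq p-\lambda_r$ for all $i\geq r$.
\end{enumerate}
Together with (D3), these observations prove \eqref{e_E}.

Now let $A_0,A_1$ be disjoint closed sets. By (W2) and \eqref{e_E}, there are closed sets $E_i\subseteq Y\setminus A_1$ whose interiors cover $Y\setminus A_1$, and closed sets $E'_i\subseteq Y\setminus A_0$ whose interiors cover $Y\setminus A_0$, all with boundaries of $\Ind\leq d$. The open sets
\[ U_0=\bigcup_i\Big(\inte E_i\setminus\bigcup_{j<i}E'_j\Big),\qquad U_1=\bigcup_i\Big(\inte E'_i\setminus\bigcup_{j\leq i}E_j\Big) \]
are disjoint and contain $A_0$ and $A_1$, respectively. A point on none of the boundaries belongs to $U_0\cup U_1$, as we see by taking the first of the sets $E_1,E'_1,E_2,E'_2,\dots$ which contains it. By (D3), the partition $Y\setminus(U_0\cup U_1)$ has $\Ind\leq d$.
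\end{proof}

\begin{cor}\label{c_wit}
If a perfectly normal space $Y$ has a witness, then $\Ind Y\leq\dim Y+1$.
\end{cor}

\begin{proof}
We may assume that $\dim Y$ is finite. Let $\mu$ be a witness. By (D6), the identity $Y\to(Y,\mu)$ factors through a metrizable space of dimension at most $\dim Y$. The first factor is injective, so it induces a metrizable topology $\mu'$ on $Y$ between $\mu$ and the original one. Then $\mu'$ is a witness with $\dim(Y,\mu')\leq\dim Y$, and proposition~\ref{p_wit} applies.
\end{proof}

\subsection{Existence of witnesses}

\begin{lem}\label{l_qcb}
Every regular $qcb$ space $Y$ has a witness.
\end{lem}

\begin{proof}
We may assume that $Y$ is non-empty. Let $F_1,F_2,\dots$ be a pseudobase of closed sets. For each $k$, choose a continuous real function with zero set $F_k$. These functions separate points, so they induce a coarser metrizable topology $\mu$ in which every $F_k$ is closed. Every open set is a union of sets $F_k$, and this gives (W1).

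Let $x_0\in O$ with $O$ open. Choose a continuous $r:Y\to[0,2]$ with $r(x_0)=0$ and $r=2$ outside $O$.

\begin{claim}\label{cl_approx}
There are $\mu$-continuous functions $r_k:Y\to[0,2]$, with $r_k(x_0)=0$, such that $r_{k_i}(y_i)\to r(y)$ whenever $y_i\to y$ in $Y$ and $k_i\to\infty$.
\end{claim}

Let $p=\sup_kr_k$. Then $p$ is $\mu$-lsc and $p(x_0)=0$. The claim, applied to constant sequences, gives $p\geq r$. So $p=2$ outside $O$.

We show that $p$ is usc. Suppose that $y_i\to y$ and $p(y_i)\geq c$ for all $i$. Choose $k_i$ with $r_{k_i}(y_i)>c-2^{-i}$. After passing to a subsequence, either $k_i$ is a constant $k$ or $k_i\to\infty$. Then $r_{k_i}(y_i)$ tends to $r_k(y)$ or to $r(y)$, and in both cases $p(y)\geq c$. So $\{p\geq c\}$ is sequentially closed, and it is closed because $Y$ is sequential.

Thus $p$ is continuous, and $x_0\in\{p<1\}\subseteq O$. Since $O$ is Lindel\"of, countably many such sets cover it. This gives (W2).
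\end{proof}

\begin{lem}\label{l_strat}
Every stratifiable space $Y$ has a witness.
\end{lem}

\begin{proof}
Take families $\BB_k$ and an assignment $O\mapsto(O_i)_i$ as in section~\ref{s_back}. For $x\in Y$ put
\[ I_k(x)=\bigcap\{B\in\BB_k:x\in B\},\qquad U_k(x)=Y\setminus\bigcup\{B\in\BB_k:x\notin B\}, \]
where an empty intersection means $Y$. The first set is closed and the second is open. Both contain $x$, and $I_k(x)\cap U_k(x)$ consists of the points which lie in the same members of $\BB_k$ as $x$. Let $\HH_{k,i}$ be the family of non-empty sets of the form $I_k(x)\cap(U_k(x))_i$.

\begin{claim}\label{cl_disc}
Each $\HH_{k,i}$ is a discrete family of closed sets.
\end{claim}

The set $U_k(x)$ is the same for all points $x$ of a member $H\in\HH_{k,i}$. By paracompactness, we can expand $\HH_{k,i}$ to a discrete family of open sets $G_H\supseteq H$, with $G_H\subseteq U_k(x)$ for $x\in H$. Choose continuous $\varphi_H:Y\to[0,1]$ equal to $1$ on $H$ and to $0$ outside $G_H$. For fixed $k$ and $i$, these functions form a continuous map $Y\to\ell_1(\HH_{k,i})$. Choose also a continuous real function whose zero set is $F_{k,i}=\bigcup\HH_{k,i}$. Let $\mu$ be the pseudometrizable topology induced by these countably many maps.

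Given $x$ and $k$, there are $i$ and $H\in\HH_{k,i}$ with $x\in H$. Then $\{\varphi_H>0\}$ is a $\mu$-open neighbourhood of $x$ inside $U_k(x)$. It follows that the union of any subfamily of $\BB_k$ is $\mu$-closed. Every singleton is an intersection of members of $\bigcup_k\BB_k$, so $\mu$ is metrizable. Moreover,
\[ x\in H=F_{k,i}\cap\{\varphi_H>0\}\subseteq I_k(x). \]
Every neighbourhood of $x$ contains some $I_k(x)$, so (W1) holds.

Let $O$ be open, and let $B_k(O)$ be the union of the members of $\BB_k$ contained in $O$. These sets are $\mu$-closed and their interiors cover $O$. Fix a metric for $\mu$. If $A\subseteq O$ is $\mu$-closed, put
\[ A'=\bigcup_k\{x\in B_k(O):\operatorname{dist}(x,A)\leq1/k\}. \]
Then $A\subseteq\inte A'\subseteq A'\subseteq O$. The union is $\mu$-locally finite at every point outside $A$, so $A'$ is $\mu$-closed.

We can therefore carry out Urysohn's construction with $\mu$-closed sets. It gives $\mu$-closed sets $A_q$, for dyadic $q\in(0,2)$, with $A\subseteq A_q\subseteq\inte A_{q'}\subseteq O$ whenever $q<q'$. Let $p(x)=\inf\{q:x\in A_q\}$, with $\inf\emptyset=2$. This function is continuous, vanishes on $A$ and equals $2$ outside $O$. It is $\mu$-lsc, since $\{p\leq c\}=\bigcap_{q>c}A_q$ for $0\leq c<2$. Taking $A=B_k(O)$ for $k=1,2,\dots$ gives (W2).
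\end{proof}

\subsection{The possible dimensions}

\begin{thm}\label{t_main}
\begin{enumerate}[(1)]
\item Every regular $qcb$ space $Y$ satisfies
\[ \dim Y\leq\ind Y=\Ind Y\leq\dim Y+1. \]
\item Every stratifiable space $Y$ satisfies $\dim Y\leq\Ind Y\leq\dim Y+1$.
\item For every $n\geq1$ there is a stratifiable quotient $X$ of a Polish space with $\dim X=n$ and $\ind X=\Ind X=n+1$.
\end{enumerate}
In each of the two classes, the pairs $(\dim,\Ind)$ of non-empty spaces are exactly $(d,d)$ for $0\leq d\leq\infty$ and $(d,d+1)$ for $1\leq d<\infty$.
\end{thm}

\begin{proof}
Parts (1) and (2) follow from (D1), corollary~\ref{c_wit} and lemmas~\ref{l_qcb} and~\ref{l_strat}. Part (3) follows from corollary~\ref{c_quot}, propositions~\ref{p_dim} and~\ref{p_ind}, and part (1). The pairs $(d,d)$ are realised by a point, the finite-dimensional cubes and the Hilbert cube. The pair $(0,1)$ is excluded by (D1).
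\end{proof}

\begin{rem}
Witnesses pass to subspaces, so part (1) holds for every subspace of a regular $qcb$ space, whether or not the subspace is sequential.
\end{rem}

\begin{rem}\label{r_leibo}
Part (3) is incompatible with the equality $\dim=\Ind$ for stratifiable spaces announced in \cite{Lei}. We have not tried to locate the step at fault in that preprint. The conflict arises already from section~\ref{s_trees} with $n=1$, and does not depend on the upper bound.
\end{rem}

Sequentiality was used only once in lemma~\ref{l_qcb}, to prove that $p$ is continuous. We do not know whether part (1) remains true for all regular spaces with a countable pseudobase.

\appendix
\section{Proof of claims}\label{a_claims}

\subsection*{Lemma~\ref{l_stage}}

\begin{proof}[Proof of claim~\ref{cl_cont}]
If the word of $x$ is not in $S_\delta$, then $u^\delta$ is constant on a cone around $x$.

Now let $x=(t,v)$ with $t\in S_\delta$, and let $0<\eta\leq\delta$. Remove from $[t]\cap X^J$ the cones of the finitely many successors of $t$ in $S_\eta$. What remains is a neighbourhood of $x$. Each of its points lies either in the cell of $t$, where $u^\delta=u$, or in the cone of a successor $s$ for which $Q_s$ has side less than $\eta$. In the second case $u^\delta$ is the centre of $Q_s$. So $\|u^\delta-u\|\leq\eta$ on this neighbourhood. Since $u$ is continuous, $u^\delta(x)=u(x)$ and $\eta$ is arbitrary, $u^\delta$ is continuous at $x$.
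\end{proof}

\subsection*{Proposition~\ref{p_ind}}

\begin{proof}[Proof of claim~\ref{cl_ess}]
Let $G$ show that $t$ is essential, and let $\Omega$ be the set of zeros of $f^t$ in $G$. It is compact, since there are no zeros on $\partial G$. It is zero-dimensional, since $\{t\}\times\Omega\subseteq Z$.

For a clopen subset $\Omega'$ of $\Omega$, say that an open set $G'\subseteq G$ \emph{isolates} $\Omega'$ if
\[ G'\cap\Omega=\cl G'\cap\Omega=\Omega'. \]
All sufficiently small open neighbourhoods of $\Omega'$ do so. If two sets isolate $\Omega'$, so does their intersection. By the additivity of the degree, $\deg(f^t,G')$ therefore depends only on $\Omega'$. We call it the index of $\Omega'$. The index is additive over disjoint clopen sets, and the index of $\Omega$ is non-zero.

By repeated subdivision we obtain clopen sets $\Omega\supseteq\Omega_1\supseteq\Omega_2\supseteq\cdots$ of non-zero index whose diameters tend to $0$. They are non-empty and compact, so they meet in a single point $v_t$. Then $(t,v_t)\in Z$, and $v_t$ lies in the interior of $Q_t$.

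Given $k\geq1$, choose $C\in\CC$ with $w(C)=2^{-k}$ such that $v_t$ is interior to $\theta_t[C]$. Some $\Omega_r$ is isolated by an open set $G'\subseteq\theta_t[C]$. For every $j$ we have $Q_{t(C,j)}=\theta_t[C]$.

If $j_i\to\infty$ and $v_i\to v$ in $\theta_t[C]$, the sequence $(t(C,j_i),v_i)$ collapses to $(t,v)$. Since $f$ is continuous and $\theta_t[C]$ is compact, it follows that $f^{t(C,j)}\to f^t$ uniformly on $\theta_t[C]$ as $j\to\infty$. For large $j$, the map $f^{t(C,j)}$ therefore has no zero on $\partial G'$, and
\[ \deg(f^{t(C,j)},G')=\deg(f^t,G')\neq0. \]
For any such $j$, the word $t(C,j)$ can serve as $t^{[k]}$.
\end{proof}

\subsection*{Lemma~\ref{l_qcb}}

\begin{proof}[Proof of claim~\ref{cl_approx}]
Put $F_0=\{x_0\}$. For $j\geq0$, let $a_j$ and $b_j$ be the infimum and the supremum of $r$ on $F_j$. Define
\[ l_k=\max_{j\leq k}\,a_j1_{F_j},\qquad h_k=\min_{j\leq k}\,\big(2-(2-b_j)1_{F_j}\big). \]
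The sets $F_j$ are $\mu$-closed, so $l_k$ is $\mu$-usc and $h_k$ is $\mu$-lsc. Also $0\leq l_k\leq r\leq h_k\leq2$. By Hahn's theorem there is a $\mu$-continuous $r_k$ between $l_k$ and $h_k$. It maps $F_j$ into $[a_j,b_j]$ for every $j\leq k$. In particular, $r_k(x_0)=0$.

Let $y_i\to y$, $k_i\to\infty$ and $\varepsilon>0$. Some $F_j$ contains $y$ and almost all $y_i$, and lies in the open set $\{|r-r(y)|<\varepsilon\}$. For almost all $i$ we then have
\[ r_{k_i}(y_i)\in[a_j,b_j]\subseteq[r(y)-\varepsilon,r(y)+\varepsilon].\qedhere \]
\end{proof}

\subsection*{Lemma~\ref{l_strat}}

\begin{proof}[Proof of claim~\ref{cl_disc}]
The members are clearly closed. For $z\in Y$, the set
\[ U_k(z)\setminus(Y\setminus I_k(z))_i \]
is an open neighbourhood of $z$. Suppose that it meets $H\in\HH_{k,i}$ at a point $x$. Then $H=I_k(x)\cap(U_k(x))_i$. Since $x\in U_k(z)$, every member of $\BB_k$ containing $x$ also contains $z$.

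If some $B\in\BB_k$ contained $z$ but not $x$, we would have $U_k(x)\subseteq Y\setminus B\subseteq Y\setminus I_k(z)$. By monotonicity, this would give $x\in(Y\setminus I_k(z))_i$, which is false. So $x$ and $z$ lie in the same members of $\BB_k$, and $H=I_k(z)\cap(U_k(z))_i$. The neighbourhood thus meets at most one member of $\HH_{k,i}$.
\end{proof}

\section{Notation list}\label{a_not}

\begin{enumerate}[$\bullet$]
\item $Q=[0,1]^n$, $\CC$ is the family of overlapping dyadic cubes, and $w(C)$ is the side of $C$.
\item $\Sigma=\CC\times\N$ is the alphabet, $T$ is the set of finite words, and $\nil$ is the empty word.
\item For $t\in T$, $Q_t$ is its cube, $m(t)$ its mass, $\{t\}\times Q_t$ its cell and $[t]$ its cone.
\item $D$ is the carrier, $X$ is the set of total elements, and $u:X\to Q$ is the position map.
\item $\rho$ is the Polish topology on $X$, and $\tau\subseteq\rho$ is the quotient topology.
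\item For an input tree $J$, $e_J$ is the evaluation along $J$, and $X^J$ is its range with the topology $\rho$.
\item $\mu$ is a witness for a perfectly normal space $Y$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AD} M.~Abry and J.~J. Dijkstra, On topological Kadec norms, \emph{Math. Ann.} 332 (2005), 759--765.

\bibitem{Arh} A.~V. Arhangel'skii, A survey of some recent advances in general topology, old and new problems, in \emph{Actes du Congr\`es International des Math\'ematiciens (Nice, 1970)}, vol.~2, Gauthier-Villars, 1971.

\bibitem{BSS} I.~Battenfeld, M.~Schr\"oder and A.~Simpson, A convenient category of domains, \emph{Electron. Notes Theor. Comput. Sci.} 172 (2007), 69--99.

\bibitem{Cha} M.~G. Charalambous, Resolving a question of Arkhangel'ski\u{\i}'s, \emph{Fund. Math.} 192 (2006), 67--76.

\bibitem{Dei} K.~Deimling, \emph{Nonlinear Functional Analysis}, Springer, 1985.

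\bibitem{DW} G.~Delistathis and S.~Watson, A regular space with a countable network and different dimensions, \emph{Trans. Amer. Math. Soc.} 352 (2000), 4095--4111.

\bibitem{DH} A.~Dow and K.~P. Hart, Cosmic dimensions, \emph{Topology Appl.} 154 (2007); arXiv:math/0509097.

\bibitem{Eng} R.~Engelking, \emph{Theory of Dimensions, Finite and Infinite}, Heldermann, 1995.

\bibitem{Erd} P.~Erd\H{o}s, The dimension of the rational points in Hilbert space, \emph{Ann. of Math.} 41 (1940), 734--736.

\bibitem{Gru} G.~Gruenhage, Generalized metric spaces, in \emph{Handbook of Set-Theoretic Topology}, North-Holland, 1984, 423--501.

\bibitem{Kob} P.~K. K{\o}ber, Domain representable spaces defined by strictly positive induction, \emph{Log. Methods Comput. Sci.} 6 (3:9) (2010), 1--47.

\bibitem{Lei} I.~M. Leibo, Coincidence of dimensions for stratifiable spaces, preprint, 2026, arXiv:2608.21257.

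\bibitem{Mic} E.~Michael, $\aleph_0$-spaces, \emph{J. Math. Mech.} 15 (1966), 983--1002.

\bibitem{Oka} S.~Oka, Dimension of stratifiable spaces, \emph{Trans. Amer. Math. Soc.} 275 (1983), 231--243.

\bibitem{OT} L.~G. Oversteegen and E.~D. Tymchatyn, On the dimension of certain totally disconnected spaces, \emph{Proc. Amer. Math. Soc.} 122 (1994), 885--891.

\bibitem{Sch} M.~Schr\"oder, \emph{Admissible Representations for Continuous Computations}, PhD thesis, FernUniversit\"at Hagen, 2003.

\bibitem{SN} F.~Siwiec and J.~Nagata, A note on nets and metrization, \emph{Proc. Japan Acad.} 44 (1968), 623--627.

\end{thebibliography}

\end{document}
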